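\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\ve}{\varepsilon}

\title[Recovering Normal Networks One Leaf at a Time]{Recovering Normal Networks from Shortest Distances One Leaf at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A normal network is a phylogenetic network that is tree-child and has no shortcuts. Bordewich, Huber, Moulton, and Semple proved that, up to a natural equivalence, an edge-weighted normal network can be recovered in cubic time from the shortest distances between its taxa in two situations. In the first, the weighting is equidistant. In the second, the two edges entering each reticulation have equal weight, and the longest distances to an outgroup are also known. In this paper, we give one short, self-contained proof of both theorems. It deletes a leaf at each step and never alters a distance. The resulting algorithm runs in quadratic time.
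\end{abstract}

\maketitle

\section{Introduction}

Distance-based methods in phylogenetics rest on the fact that an edge-weighted tree can be recovered from the distances between its leaves (see~\cite{sem03}). When evolution involves hybridisation or lateral gene transfer, the tree becomes a network, and two taxa may be joined by exponentially many paths. It is then natural to record only the length of a shortest one. Bordewich, Huber, Moulton, and Semple~\cite{bor18} showed that this is essentially enough for normal networks, under either of two types of weighting.

Their two theorems have separate proofs, each by induction on the number of leaves plus the number of reticulations. Reticulations are removed one edge at a time, by ``cutting'' in the first proof and by ``isolating'' in the second. This changes the distances, so each operation needs a counterpart on matrices and a lemma showing that the two agree. The second proof also relies on a lemma from~\cite{bor17} to find where to operate.

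Here we prove both theorems at once, using two observations. First, either type of weighting can be encoded by giving each vertex a date. Second, if a suitable leaf is deleted together with the reticulation above it, then the other distances do not change, and a single inequality shows where the leaf must be put back. Thus one operation on networks and one induction suffice, and no operation on matrices is needed.

In related work, tree-child networks have been recovered from the lengths of all up-down paths between taxa~\cite{bor16a, bor17, bor16b}, and level-$2$ networks have been studied through their shortest and longest distances~\cite{hub21}. We know of no proof of the two theorems other than that in~\cite{bor18}. Several of our ingredients are borrowed. The score $\cQ$ is that used in~\cite{bor17, bor18} to find a cherry or reticulated cherry. Locating a missing parent as the lowest of several candidate positions is an idea from the second proof in~\cite{bor18}. Linz and Semple~\cite{lin20} delete and restore leaves to recover normal networks from displayed caterpillars. Lastly, the step from cubic to quadratic time uses the nearest-neighbour chain of hierarchical clustering (see~\cite{mur83}). No result from these papers is assumed.

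\section{Main Results}

We follow the terminology of~\cite{bor18}. Let $X$ be a non-empty finite set. A {\em phylogenetic network $\cN$ on $X$} is an acyclic directed graph without parallel edges whose vertices are
\begin{enumerate}[(i)]
\item one {\em root}, of in-degree zero and out-degree two;
\item the elements of $X$, called {\em leaves}, of in-degree one and out-degree zero;
\item {\em tree vertices}, of in-degree one and out-degree two; and
\item {\em reticulations}, of in-degree two and out-degree one.
\end{enumerate}
A single vertex also counts as a network with one leaf. Edges that enter reticulations are {\em reticulation edges}, and the rest are {\em tree edges}. A leaf whose parent is the root is an {\em outgroup}. Each vertex is regarded as an ancestor and a descendant of itself.

The network is {\em tree-child}~\cite{car09} if every non-leaf vertex has an outgoing tree edge. An edge $(u, v)$ is a {\em shortcut} if some other directed path leads from $u$ to $v$. A tree-child network without shortcuts is {\em normal}~\cite{wil10}.

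A {\em weighting} $w$ gives each tree edge a positive weight and each reticulation edge a non-negative weight. The {\em length} of a path is its total weight. The weighting is {\em equidistant} if all directed paths from the root to a leaf have equal length. It is a {\em reticulation-pair} weighting if the two edges entering any one reticulation have equal weight.

An {\em up-down path} is a path in the underlying graph that climbs against the direction of the edges to a vertex, its {\em peak}, and then descends along them. We write $d_{\min}(x, y)$ and $d_{\max}(x, y)$ for the least and greatest length of an up-down path from $x$ to $y$. The {\em minimum distance matrix} $\cD_{\min}$ lists $d_{\min}(x, y)$ for $x, y\in X$. For a network on $X\cup \{r\}$ with outgroup $r$, this matrix is still indexed by $X$ alone, and the {\em maximum distance outgroup vector} $\bd_{\max}$ lists $d_{\max}(r, x)$ for $x\in X$.

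Two changes to a weighting have no effect on these distances. We may add a constant to both edges entering a reticulation and subtract it from the edge leaving it. If there is an outgroup, we may also move weight from one edge at the root to the other. Two weighted networks are {\em equivalent} if, after such changes, there is an isomorphism between them that preserves weights and fixes the leaves.

The following are Theorems~2.3 and~2.4 of the arXiv version of~\cite{bor18}, with $O(|X|^3)$ improved to $O(|X|^2)$. Arithmetic operations and comparisons take unit time.

\begin{theorem}
Among equidistant-weighted normal networks on $X$, each is determined up to equivalence by its matrix $\cD_{\min}$. An equivalent network can be constructed from $\cD_{\min}$ in $O(|X|^2)$ time.
\label{main1}
\end{theorem}

\begin{theorem}
Among reticulation-pair weighted normal networks on $X\cup \{r\}$ with outgroup $r$, each is determined up to equivalence by $\cD_{\min}$ and $\bd_{\max}$. An equivalent network can be constructed from $\cD_{\min}$ and $\bd_{\max}$ in $O(|X|^2)$ time.
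\label{main2}
\end{theorem}

The paper is arranged as follows. Section~\ref{prelim} reduces both theorems to one statement, which is proved in Section~\ref{proof}. Section~\ref{balls}, on which nothing else depends, adds an explicit description of the network in the equidistant case.

\section{Preliminaries}
\label{prelim}

A {\em tree path} is a directed path consisting of zero or more tree edges. In a tree-child network, there is a tree path from every vertex to some leaf. For a leaf $x$, let $p_x$ be its parent and let $T_x$ be the maximal tree path ending at $x$. All vertices of $T_x$ but the first have in-degree one, and so
\begin{enumerate}
\item[(T)] a directed path ending at $x$ either lies in $T_x$ or contains $T_x$.
\end{enumerate}

Fix $\ve\in \{0, 1\}$. A {\em dated network} $(\cN, \delta)$ is a normal network in which each vertex $v$ has a real {\em date} $\delta(v)$, such that dates strictly increase along tree edges and the date of a reticulation is the larger of the dates of its parents. We weight it by setting
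\begin{equation}
w(u, v)=
\begin{cases}
\delta(v)-\delta(u) & \text{if $(u, v)$ is a tree edge,}\\
\ve\,(\delta(v)-\delta(u)) & \text{if $(u, v)$ is a reticulation edge.}
\end{cases}
\label{weights}
\end{equation}
Thus the length $L$ of any directed path from $u$ to $v$ satisfies
\begin{equation}
\ve\,(\delta(v)-\delta(u))\le L\le \delta(v)-\delta(u),
\label{bounds}
\end{equation}
with equality on the right for tree paths.

\begin{theorem}
A dated network on $X$ is determined by $\ve$, the dates of its leaves, and $\cD_{\min}$. It can be constructed from these data in $O(|X|^2)$ time.
\label{dated}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} from Theorem~\ref{dated}]
At each reticulation, subtract the smaller incoming weight from both incoming edges and add it to the outgoing edge, which is a tree edge. This gives an equivalent weighting of the same type in which every reticulation has an incoming edge of weight zero.

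If the weighting is equidistant, let $-\delta(v)$ be the common length of the directed paths from $v$ to the leaves. The result is a dated network with $\ve=1$ whose weights are given by~(\ref{weights}) and whose leaves have date zero. Theorem~\ref{main1} follows.

For a reticulation-pair weighting, all reticulation edges now have weight zero. Deleting $r$ and the root leaves a normal network on $X$, rooted at the sibling $u$ of $r$, with the same matrix $\cD_{\min}$. Give each of its vertices $v$ the date $\delta(v)=d_{\max}(r, v)$. The result is a dated network with $\ve=0$ whose weights are given by~(\ref{weights}) and whose leaf dates are $\bd_{\max}$. The weights of the two deleted edges sum to $\delta(u)$, which determines them up to equivalence. Theorem~\ref{main2} follows.
\end{proof}

\section{Proof of Theorem~\ref{dated}}
\label{proof}

Let $(\cN, \delta)$ be a dated network on $X$. The {\em score} of distinct leaves $x$ and $y$ is
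$$\cQ(x, y)=\tfrac{1}{2}\big(\delta(x)+\delta(y)-d_{\min}(x, y)\big).$$
A pair of leaves $\{s, t\}$ is {\em mutual} if neither $s$ nor $t$ has a higher score with any other leaf. For example, a pair of maximum score is mutual. The pair is a {\em cherry} if $p_s=p_t$. It is a {\em reticulated cherry} with {\em reticulation leaf} $t$ if $(p_s, p_t)$ is a reticulation edge. We begin with three lemmas, which find a leaf, delete it, and restore it.

\begin{lemma}
Suppose that $\cN$ has more than one vertex. Then $|X|\ge 2$, and every mutual pair $\{s, t\}$ is a cherry or a reticulated cherry with $\delta(p_s)=\delta(p_t)=\cQ(s, t)$.
\label{find}
\end{lemma}

\begin{proof}
Let $x$ be a leaf. If $p_x$ is a reticulation, let $v$ be a parent of $p_x$ with the same date; otherwise, let $v=p_x$. Then $v$ has a child $c\notin \{x, p_x\}$. This child is not an ancestor of $x$, as that would create a shortcut or a directed cycle. So any leaf $y$ below $c$ differs from $x$ and is joined to $x$ by an up-down path with peak $v$. By~(\ref{bounds}), $\cQ(x, y)\ge \delta(v)=\delta(p_x)$. Hence a mutual pair satisfies
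$$\cQ(s, t)\ge \max\{\delta(p_s), \delta(p_t)\}.$$

On the other hand, take a shortest up-down path from $s$ to $t$, and let $\lambda\ge 0$ be the length of its part between $p_s$ and $p_t$. Then
$$\cQ(s, t)=\tfrac{1}{2}\big(\delta(p_s)+\delta(p_t)-\lambda\big).$$
Therefore $\delta(p_s)=\delta(p_t)=\cQ(s, t)$ and $\lambda=0$, so this part contains only reticulation edges. Two reticulation edges cannot be consecutive on an up-down path, since the vertex between them would have no outgoing tree edge. Thus either $p_s=p_t$, or a reticulation edge joins $p_s$ and $p_t$.
\end{proof}

Now fix a mutual pair $\{s, t\}$, with $t$ the reticulation leaf if there is one. Write $p=p_s$ and $m=\cQ(s, t)$. The only leaves below $p$ are $s$ and $t$. In the reticulated case, let $q$ be the parent of $p_t$ other than $p$. As there are no shortcuts, $q$ is not an ancestor of $p$, and so is not the root. As $\cN$ is tree-child, $q$ is a tree vertex whose other outgoing edge is a tree edge.

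Let $\cN-t$ be obtained by deleting $t$ and suppressing $p$ and, in the reticulated case, also deleting $p_t$ and suppressing $q$. If $p$ is the root, then $X=\{s, t\}$, and we take $\cN-t$ to be the single vertex $s$.

\begin{lemma}
With its inherited dates, $\cN-t$ is a dated network on $X-\{t\}$, and $d_{\min}$ is unchanged on $X-\{t\}$.
\label{delete}
\end{lemma}

\begin{proof}
We may assume that $p$ is not the root. Each suppression replaces two consecutive tree edges by one tree edge whose weight, by~(\ref{weights}), is the sum of theirs. So no parallel edges or shortcuts arise, every remaining non-leaf vertex keeps an outgoing tree edge, and the conditions on the dates still hold. An up-down path between leaves other than $t$ consists of ancestors of those leaves, and so avoids the deleted vertices.
\end{proof}

To restore $t$, let
$$Y=\{x\in X-\{s, t\}: \cQ(t, x)>\cQ(s, x)\}$$
and, for $x\in X-\{s, t\}$, let
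$$\theta(x)=\frac{2\cQ(t, x)-(1-\ve)m}{1+\ve}.$$
Intuitively, $\theta(x)$ is the date that $q$ would have if it lay on $T_x$. Call $x$ a {\em candidate} if $x\in Y$ and $\theta(x)$ exceeds the date of the first vertex of $T_x$.

\begin{lemma}
For all $x\in X-\{s, t\}$, we have $\cQ(t, x)\ge \cQ(s, x)$. Moreover,
\begin{enumerate}[{\rm (i)}]
\item if $\{s, t\}$ is a cherry, then $Y$ is empty; and
\item if $\{s, t\}$ is a reticulated cherry, then there is a candidate and, for any candidate $x$ maximising $\theta(x)$, the vertex $q$ lies on $T_x$ and has date $\theta(x)$.
\end{enumerate}
\label{restore}
\end{lemma}

\begin{proof}
Let $x\in X-\{s, t\}$. The up-down paths from $t$ to $x$ through $p$ are obtained from the up-down paths from $s$ to $x$ by replacing the first edge with the climb from $t$ to $p$. Since $\delta(p)=\delta(p_t)$, this adds $\delta(t)-\delta(s)$ to the length. Hence $\cQ(t, x)\ge \cQ(s, x)$, and $x\in Y$ precisely if no shortest up-down path from $t$ to $x$ passes through $p$. This gives~(i).

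For~(ii), put
$$f_x(\tau)=(\delta(t)-m)+\ve(m-\tau)+(\delta(x)-\tau).$$
This is a strictly decreasing function of $\tau$, and $f_x(\theta(x))=d_{\min}(t, x)$. Suppose that the descent of an up-down path $P$ from $t$ to $x$ includes a vertex $u$ of $T_x$, possibly as its peak. Then the peak has date at most $\delta(u)$. Applying~(\ref{bounds}) to the first edge of $P$, the climb from $p_t$ to the peak, and the descent from $u$ to $x$, we get
\begin{equation}
\text{length of $P$}\ \ge\ f_x(\delta(u)).
\label{key}
\end{equation}

We first show that every candidate $x$ has $\theta(x)\le \delta(q)$, with equality only if $q$ lies on $T_x$. Take $P$ to be shortest. Then~(\ref{key}) says that $\theta(x)\le \delta(u)$ for each vertex $u$ of $T_x$ on the descent. As $x$ is a candidate, the descent misses the first vertex of $T_x$. By~(T), the peak $v$ therefore lies on $T_x$, and so $\theta(x)\le \delta(v)$. Since $x\in Y$, the path $P$ climbs through $q$. As the edge entering $q$ is a tree edge, either $v=q$ or $\delta(v)<\delta(q)$, as required.

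It remains to find a candidate $\ell$ with $\theta(\ell)\ge \delta(q)$. Follow a tree path from $q$ to a leaf $\ell$. Then $\ell\notin \{s, t\}$, and the parent $g$ of $q$ lies on $T_\ell$. The up-down path from $t$ to $\ell$ with peak $q$ has length exactly $f_\ell(\delta(q))$, so $\theta(\ell)\ge \delta(q)>\delta(g)$. The peak of any up-down path from $t$ to $\ell$ through $p$ is an ancestor of $p$, and so is not a descendant of $q$. By~(T), such a path descends through $g$, and by~(\ref{key}) its length is at least $f_\ell(\delta(g))>f_\ell(\delta(q))$. Hence $\ell\in Y$, and $\ell$ is a candidate.
\end{proof}

\begin{proof}[Proof of the uniqueness part of Theorem~\ref{dated}]
We use induction on $|X|$. If $|X|=1$, then $\cN$ is a single vertex by Lemma~\ref{find}. Otherwise, compute the scores from the data and choose a mutual pair. By Lemmas~\ref{find} and~\ref{restore}, the scores show whether it is a cherry or a reticulated cherry and, in the latter case, which member is the reticulation leaf. Name its members $s$ and $t$ as above.

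By Lemma~\ref{delete} and induction, the data determine $\cN-t$ and its dates. The vertex $p$ goes immediately above $s$, and $p$ and $p_t$ have date $m$. Only $q$, in the reticulated case, is left to place. For $x\notin \{s, t\}$, the path $T_x$ is the same in $\cN-t$ as in $\cN$, except that the interior vertex $q$ is suppressed if present. So the candidates can be read from the data and $\cN-t$. Since dates strictly increase along tree paths, Lemma~\ref{restore}(ii) gives both the date of $q$ and the edge that it subdivides.
\end{proof}

\subsection{The Algorithm}

The proof just given shows that the following algorithm, {\sc Dated Normal}, returns $(\cN, \delta)$.
\begin{enumerate}[1.]
\item If $|X|=1$, return the single vertex with its date.

\item Find a mutual pair $\{s, t\}$, named so that $\cQ(t, x)\ge \cQ(s, x)$ for all $x\in X-\{s, t\}$. Compute $m$ and $Y$.

\item Apply {\sc Dated Normal} to $X-\{t\}$. In the network returned, insert a vertex $p$ of date $m$ immediately above $s$.
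\begin{enumerate}[(a)]
\item If $Y$ is empty, add the edge $(p, t)$ and return the result.

\item Otherwise, find a candidate $x$ maximising $\theta(x)$, and insert a vertex $q$ into $T_x$ at date $\theta(x)$. Add a vertex $p_t$ of date $m$ and the edges $(p, p_t)$, $(q, p_t)$, and $(p_t, t)$, and return the result.
\end{enumerate}
\end{enumerate}

For the running time, let $n$ be the original number of leaves. Each level of the recursion adds at most four vertices, so all the networks have size $O(n)$. One traversal finds the first vertices of all the paths $T_x$. Thus each level takes $O(n)$ time, apart from finding the mutual pair. Trying all pairs already gives the bound $O(n^3)$ of~\cite{bor18}.

To obtain $O(n^2)$, keep a list $x_1, \ldots, x_k$ of distinct remaining leaves such that, for each $i<k$, the score $\cQ(x_i, x_{i+1})$ is the highest score $M(x_i)$ of $x_i$ with a remaining leaf. Whenever the list is empty, start it with any leaf. Scan the scores of $x_k$. If $k\ge 2$ and $x_{k-1}$ attains $M(x_k)$, then $\{x_{k-1}, x_k\}$ is mutual. Remove both from the list and pass the rest to the next level, where it is still valid because scores do not change. Otherwise, append a leaf $y$ attaining $M(x_k)$ and scan again. This leaf is not already on the list, since
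$$M(x_1)\le \cdots \le M(x_{k-1})<M(x_k)\le M(y).$$
In all, $2(n-1)$ entries are removed from the list and at most one is left on it. So there are $O(n)$ scans, each taking $O(n)$ time. This proves Theorem~\ref{dated}, and with it Theorems~\ref{main1} and~\ref{main2}.

\section{The Equidistant Case Without Induction}
\label{balls}

Let $(\cN, w)$ be an equidistant-weighted normal network on $X$. The {\em cluster} $C(v)$ of a vertex $v$ is the set of leaves below it, and its {\em height} $h(v)$ is the length of a directed path from $v$ to any of them. It is classical that the clusters of an equidistant tree are the balls of its metric, and it is known that normal networks can be recovered from their clusters (see~\cite{lin26, wil10}). The next proposition says which balls are clusters of $\cN$. For $x, y\in X$, let
$$B(x, y)=\{z\in X: d_{\min}(x, z)\le d_{\min}(x, y)\}.$$
The {\em diameter} of a subset of $X$ is the largest value of $d_{\min}$ on it.

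\begin{proposition}
The clusters of $\cN$ are exactly the balls $B(x, y)$ of diameter $d_{\min}(x, y)$. If $u$ and $v$ are not reticulations, then $C(v)$ has diameter $2h(v)$, and $C(v)\subseteq C(u)$ precisely if $u$ is an ancestor of $v$.
\end{proposition}

\begin{proof}
The value $d_{\min}(x, y)$ is twice the least height of a common ancestor of $x$ and $y$. A reticulation has the same cluster as its child and no smaller height, so we need only consider vertices $v$ that are not reticulations. Follow a tree path from $v$ to a leaf $x$. By~(T), each ancestor of $x$ off this path is an ancestor of $v$ of greater height. Hence
\begin{equation}
C(v)=\{z\in X: d_{\min}(x, z)\le 2h(v)\}.
\label{ball}
\end{equation}

If $v$ is a leaf, put $y=x$. Otherwise, let $a$ be the child of $v$ on the path to $x$, and follow a tree path from the other child $b$ to a leaf $y$. The vertex $a$ is not on this second path, as its only parent is $v$. Nor is it an ancestor of $b$, as $(v, b)$ is not a shortcut. So $a$ is not an ancestor of $y$. In both cases $d_{\min}(x, y)=2h(v)$, and thus $C(v)=B(x, y)$ has diameter $2h(v)$. If $C(v)\subseteq C(u)$, then $u$ is an ancestor of $x$ with $h(u)\ge h(v)$, and so is an ancestor of $v$.

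Conversely, suppose that $B=B(x', y')$ has diameter $d_{\min}(x', y')$, and choose $v$ to be a common ancestor of $x'$ and $y'$ with $2h(v)=d_{\min}(x', y')$. Then $C(v)\subseteq B$. In particular, the leaf $x$ in~(\ref{ball}) lies in $B$, and so $B\subseteq C(v)$.
\end{proof}

As it has no shortcuts, $\cN$ is therefore the Hasse diagram of these balls under inclusion, with a reticulation inserted above each ball that has two parents. The diameters give the heights of the other vertices, and hence the weights up to equivalence. This is a second proof of the uniqueness part of Theorem~\ref{main1}.

\end{document}
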